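\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem,hyperref}
\usepackage[top=2cm,bottom=1.8cm,left=2.5cm,right=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SN}{\operatorname{SN}}

\begin{document}
\title{A Gaussian formula for equivariant maps\\ and a short proof that they detect all entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bardet, Collins and Sapra proved that every state detected by a given $t$-positive map is also detected by one of a sequence of unitarily equivariant $t$-positive maps between matrix algebras. Their argument passes through an infinite dimensional representation and the Peter--Weyl Theorem. We give a short proof in which the sequence is defined by one Gaussian average and the conclusion follows from the moments $\Ebb|g|^{2a}=a!$ of a complex Gaussian variable. No representation theory is needed. The proof also yields a closed formula for the maps and an explicit bound on the level at which a state is detected.
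\end{abstract}

\section{Introduction}

Recognizing the entangled states of a bipartite system is a basic task of quantum information theory, and a computationally hard one \cite{Gurvits}. Positive maps provide a complete answer in principle: every entangled state loses its positivity when a suitable positive map is applied to one subsystem \cite{HHH}. In the same manner, $t$-positive maps reveal the states whose Schmidt number exceeds $t$ \cite{TH}.

The drawback is that $t$-positivity is itself difficult to verify. Collins, Osaka and Sapra \cite{COS} showed that for \emph{equivariant} maps it amounts to the positivity of a single block matrix. Bardet, Collins and Sapra then proved that nothing is lost by using only such maps \cite[Theorem 5.1]{BCS}: every $t$-positive map $\phi$ can be replaced by a sequence of unitarily equivariant $t$-positive maps between matrix algebras which detects all the states that $\phi$ detects.

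Their proof, the only one we know of, has two stages. The maps $X\mapsto\phi(U^*XU)$, with $U$ unitary, are first assembled into one map acting on an $L_2$ space over the unitary group, and a continuity argument produces a vector of that space which witnesses the entanglement. The Peter--Weyl Theorem is then used to truncate the map equivariantly and to approximate the vector.

The purpose of this article is to replace both stages by a formula. If $G$ is an $n\times n$ complex Gaussian matrix and $|G\rangle$ is the vector of its entries, we take
\[
\Phi_a(X)=\frac1{a!}\,\Ebb\Big[\,(|G\rangle\langle G|)^{\otimes a}\otimes\phi(G^*XG)\Big].
\]
This map is finite dimensional, and its $t$-positivity and equivariance can be read off the definition. The only real computation shows that one of its corners is exactly
\[
X\mapsto\frac an\,\phi(X)+\Tr(X)\,\phi(\one_n).
\]
The theorem follows on dividing by $a$, and it comes with a rate, which the argument of \cite{BCS} does not give.

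The ingredients have precedents. The idea of using the whole orbit of $\phi$ comes from \cite{BCS}. Attaching to a system a vector which records a group element, and then averaging over the group, is the standard use of a quantum reference frame \cite{KMP,BRST}. The closest construction we know is the encoding map of Bartlett, Rudolph, Spekkens and Turner \cite{BRST}, who also found, for a qubit, a noise inversely proportional to the size of the frame. Moreover, $\Phi_a(X)$ is an operator with a matrix-valued contravariant symbol in the sense of Berezin \cite{Berezin}, and our moment identity is a simple case of Chiribella's measure-and-prepare formula \cite{Chiribella,Harrow}. We prove it directly. Our contribution is to see that these ideas give the theorem of \cite{BCS} in a few lines, once the random unitary is traded for a Gaussian matrix.

Section \ref{sec:def} fixes the notation and defines the maps. The theorem is stated in Section \ref{sec:app} and proved in Sections \ref{sec:prop} and \ref{sec:proof}. Section \ref{sec:more}, on which the proof does not depend, contains the closed formula and two corollaries.

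\section{Equivariant maps: definitions and construction}\label{sec:def}

\subsection{Notations and definitions}

Throughout, $n\geq2$ and $m,N,t\geq1$ are integers. We write $\one_n$ for the identity matrix, $i_n$ for the identity map of $M_n(\Cbb)$, $e_{kl}$ for the matrix units and $\Ucal_n$ for the unitary group. A linear map $\phi$ between matrix algebras is \emph{$t$-positive} if $i_t\otimes\phi$ is positive.

\begin{defn}[\cite{BCS}]
A linear map $\Phi:M_n(\Cbb)\to M_N(\Cbb)$ is \emph{unitarily equivariant} if each $U\in\Ucal_n$ admits a unitary $V(U)$ with
\[
\Phi(UXU^*)=V(U)\,\Phi(X)\,V(U)^*\qquad\forall X\in M_n(\Cbb).
\]
It is \emph{$(0,b)$-unitarily equivariant} if $N=n^b$ and one can take $V(U)=U^{\otimes b}$.
\end{defn}

Let $\Kcal=\Cbb^n\otimes\Cbb^n$. To a matrix $A\in M_n(\Cbb)$ we associate the vector $|A\rangle=\sum_{i,j}A_{ij}\,e_i\otimes e_j\in\Kcal$. Thus $\langle A|B\rangle=\Tr(A^*B)$ and $|UA\rangle=(U\otimes\one_n)|A\rangle$. We put $\|A\|_2^2=\langle A|A\rangle$.

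\subsection{The Gaussian construction}

Let $G$ be the random matrix with density $\pi^{-n^2}e^{-\|G\|_2^2}$ on $M_n(\Cbb)$. This density depends only on the norm, which gives the three standard facts that we shall use.
\begin{enumerate}[label=(G\arabic*)]
\item For $U\in\Ucal_n$, the matrices $UG$ and $G$ have the same law.
\item The norm $\|G\|_2$ and the direction $G/\|G\|_2$ are independent.
\item In any orthonormal basis of $M_n(\Cbb)$, the coordinates of $G$ are independent standard complex Gaussian variables. Such a variable $g$ satisfies $\Ebb g=0$ and $\Ebb|g|^{2a}=a!$.
\end{enumerate}
In the basis of matrix units, (G3) gives $\Ebb[\overline{G_{ik}}G_{jl}]=\delta_{ij}\delta_{kl}$, hence $\Ebb[G^*XG]=\Tr(X)\one_n$.

\begin{defn}\label{def:Phi}
Let $\phi:M_n(\Cbb)\to M_N(\Cbb)$ be linear and let $a\geq1$. The \emph{$a$-th Gaussian map} of $\phi$ is
\begin{equation}\label{eq:Phi}
\Phi_a(X)=\frac1{a!}\,\Ebb\Big[\,(|G\rangle\langle G|)^{\otimes a}\otimes\phi(G^*XG)\Big],\qquad X\in M_n(\Cbb).
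\end{equation}
Its values are operators on $\Kcal^{\otimes a}\otimes\Cbb^N$, that is, matrices of size $N_a=n^{2a}N$.
\end{defn}

The integrand is a polynomial in the entries of $G$ and $\overline G$, so the expectation exists.

\section{Application to entanglement detection}\label{sec:app}

Let $\Scal(m\times n)$ be the set of density matrices on $\Cbb^m\otimes\Cbb^n$. The states which a map $\phi$ on $M_n(\Cbb)$ fails to detect form the set
\[
\Scal_m(\phi)=\{\rho\in\Scal(m\times n)\,;\,(i_m\otimes\phi)(\rho)\geq0\}.
\]
The following statement contains \cite[Theorem 5.1]{BCS}. The hypotheses made there, that $t\leq\min\{m,n\}$ and that $\phi$ is not completely positive, are not needed.

\begin{theorem}\label{thm:main}
Let $\phi:M_n(\Cbb)\to M_N(\Cbb)$ be $t$-positive. Its Gaussian maps $\Phi_a:M_n(\Cbb)\to M_{N_a}(\Cbb)$ are unitarily equivariant and $t$-positive, and $N_a\to\infty$. For every $m$, the sets $\Scal_m(\Phi_a)$ decrease with $a$ and
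\[
\bigcap_{a\geq1}\Scal_m(\Phi_a)\subset\Scal_m(\phi).
\]
More precisely, if $\rho\in\Scal(m\times n)$ and $(i_m\otimes\phi)(\rho)$ has an eigenvalue $-\varepsilon<0$, then $\rho\notin\Scal_m(\Phi_a)$ for all $a>n\|\phi(\one_n)\|/\varepsilon$, where $\|\cdot\|$ is the operator norm.
\end{theorem}

We first record four properties of the formula \eqref{eq:Phi}, and then deduce the theorem from them.

\subsection{Properties of the Gaussian maps}\label{sec:prop}

Let $\omega=|\one_n\rangle/\sqrt n\in\Kcal$, and define the isometry $J_a:\Cbb^N\to\Kcal^{\otimes a}\otimes\Cbb^N$ by $J_a\xi=\omega^{\otimes a}\otimes\xi$. We denote by $\Tr_1$ the partial trace over the first copy of $\Kcal$.

\begin{lemma}\label{lem:Phi}
For all $a\geq1$, $X\in M_n(\Cbb)$ and $U\in\Ucal_n$:
\begin{enumerate}[label=(\roman*)]
\item if $\phi$ is $t$-positive, then so is $\Phi_a$;
\item $\Phi_a(UXU^*)=V_a(U)\Phi_a(X)V_a(U)^*$, where $V_a(U)=(U\otimes\one_n)^{\otimes a}\otimes\one_N$;
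\item $\Tr_1\Phi_{a+1}(X)=c_a\Phi_a(X)$, with a constant $c_a>0$ independent of $X$;
\item $J_a^*\,\Phi_a(X)\,J_a=\frac an\,\phi(X)+\Tr(X)\,\phi(\one_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For fixed $G$, the integrand in \eqref{eq:Phi} is $\phi$ composed with the completely positive maps $X\mapsto G^*XG$ and $Y\mapsto(|G\rangle\langle G|)^{\otimes a}\otimes Y$. It is therefore $t$-positive, and so is its average.

(ii) In the expression of $\Phi_a(UXU^*)$, replace $G$ by $UG$, as (G1) allows. Then $G^*UXU^*G$ becomes $G^*XG$, and $|G\rangle$ becomes $(U\otimes\one_n)|G\rangle$.

(iii) Put $r=\|G\|_2$. Tracing out one factor $|G\rangle\langle G|$ replaces it by $r^2$. The rest of the integrand is that of $\Phi_a$, which is homogeneous of degree $2a+2$. By (G2), the factor $r^2$ just multiplies its expectation by the positive number $\Ebb r^{2a+4}/\Ebb r^{2a+2}$.

(iv) Put $g=\langle\omega|G\rangle$, so that
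\[
J_a^*\,\Phi_a(X)\,J_a=\phi\Big(\frac1{a!}\,\Ebb\big[|g|^{2a}\,G^*XG\big]\Big).
\]
Write $G=\frac g{\sqrt n}\one_n+H$, where $H$ is the component of $G$ orthogonal to $\one_n$. By (G3), $g$ is a standard complex Gaussian variable, and $H$ is centered and independent of $g$. The cross terms in $G^*XG$ thus contribute nothing, and for every $a\geq0$,
\[
\frac1{a!}\,\Ebb\big[|g|^{2a}\,G^*XG\big]=\frac{a+1}n\,X+\Ebb[H^*XH].
\]
For $a=0$ the left-hand side is $\Tr(X)\one_n$. In general it is therefore $\frac anX+\Tr(X)\one_n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
By (i) and (ii) of Lemma \ref{lem:Phi}, $\Phi_a$ is $t$-positive and unitarily equivariant, and $N_a=n^{2a}N\to\infty$. Partial traces preserve positivity, so (iii) gives $\Scal_m(\Phi_{a+1})\subset\Scal_m(\Phi_a)$.

Let $\rho\in\Scal_m(\Phi_a)$, and let $\rho_1=(i_m\otimes\Tr)(\rho)$ be its first marginal. Compressing the positive matrix $(i_m\otimes\Phi_a)(\rho)$ by $\one_m\otimes J_a$ and using (iv), we obtain
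\[
(i_m\otimes\phi)(\rho)\;\geq\;-\frac na\,\rho_1\otimes\phi(\one_n)\;\geq\;-\frac na\,\|\phi(\one_n)\|\,\one_{mN}.
\]
This is the last assertion of the theorem. If it holds for every $a$, then $(i_m\otimes\phi)(\rho)\geq0$.
\end{proof}

\subsection{Explicit form of the maps and consequences}\label{sec:more}

The expectation in \eqref{eq:Phi} can be evaluated. Let $P_a$ be the projection onto the symmetric subspace of $\Kcal^{\otimes a}$. For an operator $Y$ on $\Kcal$, let $Y_s$ denote $Y$ acting on the $s$-th factor.

\begin{proposition}\label{prop:closed}
For all $X\in M_n(\Cbb)$,
\[
\Phi_a(X)=\Tr(X)\,P_a\otimes\phi(\one_n)+\sum_{s=1}^a\sum_{k,l=1}^n(X\otimes e_{kl})_s\,P_a\otimes\phi(e_{kl}).
\]
\end{proposition}

\begin{proof}
By Wick's formula (see for instance \cite{Harrow}), $\Ebb[(|G\rangle\langle G|)^{\otimes a}]$ is the sum of all permutations of the $a$ factors, namely $a!P_a$. Let $F_s$ exchange the factors $s$ and $a+1$. Splitting the permutations of $a+1$ factors into cosets gives $(a+1)P_{a+1}=(\one+\sum_{s=1}^aF_s)(P_a\otimes\one)$. Since $\Tr_{a+1}(Y_{a+1}F_s)=Y_s$, we get
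\[
\frac1{a!}\,\Ebb\big[\langle G|Y|G\rangle\,(|G\rangle\langle G|)^{\otimes a}\big]=(a+1)\Tr_{a+1}(Y_{a+1}P_{a+1})=\Big(\Tr(Y)\,\one+\sum_{s=1}^aY_s\Big)P_a.
\]
It remains to insert $\phi(G^*XG)=\sum_{k,l}\langle G|X\otimes e_{kl}|G\rangle\,\phi(e_{kl})$ into \eqref{eq:Phi}.
\end{proof}

\begin{example}
In terms of the Choi matrix $C_\phi=\sum_{k,l}e_{kl}\otimes\phi(e_{kl})$, the first map is
\[
\Phi_1(X)=X\otimes C_\phi+\Tr(X)\,\one_{n^2}\otimes\phi(\one_n).
\]
If $\phi$ is the transposition, then $C_\phi$ is the flip, whose eigenvalues are $\pm1$. Hence $\Phi_1$ is a direct sum of copies of the two maps $X\mapsto\Tr(X)\one_n\pm X$, and $\Scal_m(\Phi_1)$ is the set of states satisfying the reduction criterion \cite{HH}.
\end{example}

In \cite[Corollary 3.3]{BCS}, a lifting theorem for $U\mapsto V(U)$ is used to reduce general unitarily equivariant maps to sums of tensor representations. For our maps this step is unnecessary, and a single tensor power of $U$ is enough.

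\begin{corollary}\label{cor:0b}
Each $\Phi_a$ admits an isometry $W$ such that $W\Phi_a(\cdot)W^*$ is $(0,b)$-unitarily equivariant for some $b\geq a$. This map is $t$-positive whenever $\Phi_a$ is, and it detects the same states.
\end{corollary}

\begin{proof}
After reordering the factors, $V_a(U)=U^{\otimes a}\otimes\one_D$ with $D=n^aN$. Let $\Omega=\sum_\pi\operatorname{sgn}(\pi)\,e_{\pi(1)}\otimes\cdots\otimes e_{\pi(n)}$, where $\pi$ runs over the permutations of $\{1,\dots,n\}$. Then $U^{\otimes2n}$ acts as the scalar $(\det U)^2$ on $\Omega\otimes\Omega$, and also on the vector obtained from it by exchanging the factors $n$ and $n+1$. These two nonzero vectors are linearly independent, since the basis vector with indices $(1,\dots,n-1,1,n,2,\dots,n)$ occurs only in the second.

Taking tensor powers, we find a subspace of $(\Cbb^n)^{\otimes2nq}$ of dimension $2^q$ on which $U^{\otimes2nq}$ acts as $(\det U)^{2q}$. Choose $q$ with $2^q\geq D$, and embed $\Cbb^D$ isometrically in this subspace. With $b=a+2nq$, this gives an isometry $W:(\Cbb^n)^{\otimes a}\otimes\Cbb^D\to(\Cbb^n)^{\otimes b}$ such that $U^{\otimes b}W=(\det U)^{2q}\,WV_a(U)$. The phase disappears under conjugation, so Lemma \ref{lem:Phi}(ii) gives the equivariance. The last assertion holds because conjugation by an isometry preserves and reflects positivity.
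\end{proof}

We end by recovering \cite[Corollary 5.4]{BCS}. Let $\SN_t(m,n)\subset\Scal(m\times n)$ be the set of mixtures of pure states of Schmidt rank at most $t$. By \cite[Theorem 1]{TH}, a state lies in $\SN_t(m,n)$ if and only if it lies in $\Scal_m(\phi)$ for every $d$ and every $t$-positive $\phi:M_n(\Cbb)\to M_d(\Cbb)$. That result is stated for $m=n$; the general case follows by embedding both factors in $\Cbb^{\max\{m,n\}}$.

\begin{corollary}
There is a sequence $(\Psi_a)_{a\geq1}$ of unitarily equivariant $t$-positive maps from $M_n(\Cbb)$ to matrix algebras such that, for every $m$, the sets $\Scal_m(\Psi_a)$ decrease to $\SN_t(m,n)$. Each $\Psi_a$ can be taken $(0,b_a)$-unitarily equivariant for some $b_a$.
\end{corollary}

\begin{proof}
Choose a sequence $(\phi_k)_{k\geq1}$ of $t$-positive maps which contains, for every $d$, a dense subset of the $t$-positive maps $M_n(\Cbb)\to M_d(\Cbb)$. Then $\bigcap_k\Scal_m(\phi_k)=\SN_t(m,n)$ for all $m$. Let $\Psi_a$ be the $a$-th Gaussian map of $\phi_1\oplus\cdots\oplus\phi_a$. By \eqref{eq:Phi}, it is the direct sum of the $a$-th Gaussian maps of $\phi_1,\dots,\phi_a$. Theorem \ref{thm:main} therefore shows that the sets $\Scal_m(\Psi_a)$ decrease and that their intersection lies in every $\Scal_m(\phi_k)$. They all contain $\SN_t(m,n)$, because $\Psi_a$ is $t$-positive. The last assertion follows from Corollary \ref{cor:0b}.
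\end{proof}

\begin{thebibliography}{99}

\bibitem{Gurvits} L. Gurvits, ``Classical deterministic complexity of Edmonds' problem and quantum entanglement,'' in \emph{Proc. 35th ACM Symposium on Theory of Computing}, pp.~10--19, 2003.

\bibitem{HHH} M. Horodecki, P. Horodecki, and R. Horodecki, ``Separability of mixed states: necessary and sufficient conditions,'' \emph{Phys. Lett. A}, vol.~223, pp.~1--8, 1996.

\bibitem{TH} B. M. Terhal and P. Horodecki, ``Schmidt number for density matrices,'' \emph{Phys. Rev. A}, vol.~61, 040301(R), 2000. arXiv:quant-ph/9911117.

\bibitem{COS} B. Collins, H. Osaka, and G. Sapra, ``On a family of linear maps from $M_n(\Cbb)$ to $M_{n^2}(\Cbb)$,'' \emph{Linear Algebra Appl.}, vol.~555, pp.~398--411, 2018.

\bibitem{BCS} I. Bardet, B. Collins, and G. Sapra, ``Characterization of equivariant maps and application to entanglement detection,'' \emph{Ann. Henri Poincar\'e}, vol.~21, pp.~3385--3406, 2020. Statement numbers refer to arXiv:1811.08193.

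\bibitem{KMP} A. Kitaev, D. Mayers, and J. Preskill, ``Superselection rules and quantum protocols,'' \emph{Phys. Rev. A}, vol.~69, 052326, 2004.

\bibitem{BRST} S. D. Bartlett, T. Rudolph, R. W. Spekkens, and P. S. Turner, ``Quantum communication using a bounded-size quantum reference frame,'' \emph{New J. Phys.}, vol.~11, 063013, 2009. arXiv:0812.5040.

\bibitem{Berezin} F. A. Berezin, ``Covariant and contravariant symbols of operators,'' \emph{Math. USSR Izv.}, vol.~6, pp.~1117--1151, 1972.

\bibitem{Chiribella} G. Chiribella, ``On quantum estimation, quantum cloning and finite quantum de Finetti theorems,'' arXiv:1010.1875, 2010.

\bibitem{Harrow} A. W. Harrow, ``The church of the symmetric subspace,'' arXiv:1308.6595, 2013.

\bibitem{HH} M. Horodecki and P. Horodecki, ``Reduction criterion of separability and limits for a class of distillation protocols,'' \emph{Phys. Rev. A}, vol.~59, pp.~4206--4216, 1999.

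\end{thebibliography}
\end{document}
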